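# THE BEST CONSTANT IN THE BOXING INEQUALITY IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that
$$\mathcal H^{d-\alpha}_\infty(U)\le C\,(1+\alpha\log d)\,\frac{\alpha(1-\alpha)}{\omega_{d+\alpha-2}}\int_U\int_{\mathbb R^d\setminus U}\frac{dy\,dz}{|y-z|^{\alpha+d}}$$
for all $d\ge2$, $\alpha\in(0,1)$ and bounded open sets $U\subset\mathbb R^d$, where $C$ is an absolute constant. The estimate is optimal, up to the value of $C$, for every $d$ and $\alpha$. At the endpoint $\alpha=1$ we show that the best constant in Gustin's inequality is $(\frac12+o(1))\log d$. The associated trace inequalities are dimension-free. In particular, the Meyers–Ziemer inequality holds with constant $1$, and no smaller constant works in all dimensions.

## 1. Introduction and Main Results

Let $d\ge2$ and $\alpha\in(0,1]$. Put $\omega_s:=\pi^{s/2}/\Gamma(\frac s2+1)$. The Hausdorff content of $E\subset\mathbb R^d$ is
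$$\mathcal H^{d-\alpha}_\infty(E):=\inf\Big\{\sum_i\omega_{d-\alpha}r_i^{d-\alpha}:E\subset\bigcup_iB_{r_i}(x_i)\Big\},$$
where all balls are open. For $\alpha<1$ we normalize the fractional perimeter as
$$\mathcal P_\alpha(E):=\frac{\alpha(1-\alpha)}{\omega_{d+\alpha-2}}\int_E\int_{\mathbb R^d\setminus E}\frac{dy\,dz}{|y-z|^{\alpha+d}},$$
and we set $\mathcal P_1:=\operatorname{Per}$. For smooth bounded $E$, the quantity $\mathcal P_\alpha(E)$ tends to $\operatorname{Per}(E)$ as $\alpha\to1$ and to $2\pi|E|$ as $\alpha\to0$. The Boxing inequality, due to Gustin [7] for $\alpha=1$ and to Ponce and Spector [20] for $\alpha<1$, then reads

**Theorem 1.1.** *There is $C(d)<\infty$ such that*
$$\mathcal H^{d-\alpha}_\infty(U)\le C(d)\,\mathcal P_\alpha(U)\tag{1.1}$$
*for every $\alpha\in(0,1]$ and every bounded open set $U\subset\mathbb R^d$, assumed smooth if $\alpha=1$.*

Denote by $\operatorname{Box}(d,\alpha)$ the least constant in (1.1) for given $d$ and $\alpha$. The proof in [20] enlarges disjoint balls fivefold, which alone costs a factor $5^{d-\alpha}$. The inequality has since been extended to doubling metric spaces [14] and to John domains [11], with constants depending on the doubling constant or on the dimension. The constants in the Banach space version of Avvakumov and Nabutovsky [1] do not depend on the ambient dimension, but they do depend on the dimension of the content. We know of no earlier bound on $\operatorname{Box}(d,\alpha)$ that is subexponential in $d$.

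Our main result gives its order of magnitude in both parameters. Here and below, $c$ and $C$ are positive absolute constants.

**Theorem 1.2.** *For every $d\ge2$ and $\alpha\in(0,1]$,*
$$c\,(1+\alpha\log d)\le\operatorname{Box}(d,\alpha)\le C\,(1+\alpha\log d).$$

The covering in [20] is the same for all $\alpha$. Ours depends on $\alpha$, and this is unavoidable at the optimal order (Remark 4.5).

The logarithm disappears when the content is replaced by a Borel measure $\mu\ge0$ with
$$\mu(B_r(x))\le\omega_{d-\alpha}r^{d-\alpha}\quad\text{for all balls}.\tag{1.2}$$
Let $\operatorname{Tr}(\alpha)$ be the least constant such that $\mu(U)\le\operatorname{Tr}(\alpha)\,\mathcal P_\alpha(U)$ for all such $\mu$ and all bounded open $U$, *in all dimensions $d\ge2$ at once*.

**Theorem 1.3.** *One has $c\le\operatorname{Tr}(\alpha)\le C$ for every $\alpha\in(0,1]$, and $\operatorname{Tr}(1)=1$.*

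By the coarea formula, every measure with $\mu(B_r(x))\le\omega_{d-1}r^{d-1}$ therefore satisfies
$$\int_{\mathbb R^d}|\varphi|\,d\mu\le\int_{\mathbb R^d}|\nabla\varphi|\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).$$
By duality, $\mu=\operatorname{div}Y$ for some vector field with $|Y|\le1$. With a constant depending on $d$, this is the inequality of Meyers and Ziemer [16]; see [2] for recent weighted forms.

The trace constant also determines the exact growth of the Boxing constant.

**Theorem 1.4.** *For every $d\ge2$ and $\alpha\in(0,1]$,*
$$\operatorname{Box}(d,\alpha)\le\operatorname{Tr}(\alpha)\Big(\frac\alpha2\log d+2\log(2+\alpha\log d)+C\Big).\tag{1.3}$$
*Moreover, for each fixed $\alpha\in(0,1]$,*
$$\lim_{d\to\infty}\frac{\operatorname{Box}(d,\alpha)}{\log d}=\frac\alpha2\operatorname{Tr}(\alpha).$$
*In particular, the best constant in Gustin's inequality is $(\frac12+o(1))\log d$.*

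For $\alpha<1$ we determine $\operatorname{Tr}(\alpha)$ only up to an absolute factor.

The upper bounds use no covering lemma. We move $\partial U$ by mean curvature, in the Allen–Cahn approximation, and show that the area lost along the way provides a weighted covering of $U$ by Gaussians. The computation is a forward-in-time relative of the monotonicity formulas of Huisken [12] and Ilmanen [13]. We then pass to a true covering by choosing balls at random, in the tradition of Rogers [22]. The factor $\frac12$ has a counterpart in Dumer's two-scale coverings by equal balls [6].

For the lower bound we show that, in high dimensions, balls of total density $\theta$ leave about $e^{-\theta}$ of space uncovered at the least, as random balls would. The classical bound of Coxeter, Few and Rogers [4] concerns complete coverings by equal balls and does not give this. The closest result we know is by Hoehner and Kur [9], for antipodal partial coverings of the sphere by $\exp(o(\sqrt d))$ caps. We need a one-sided form of Šidák's inequality, Lemma 3.2. It is close to the centered correlation inequalities of Szarek and Werner [23] and Nakamura and Tsuji [18]. Centering one-sided constraints by an exponential tilt is an idea used by Mulgund [17].

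Section 2 expresses the perimeters through Gaussians and gives the functional form of the Boxing inequality. Section 3 treats coverings of a cube by unequal balls. Theorems 1.2, 1.3 and 1.4 are proved in Section 4.

## 2. Perimeter, Content and Gaussians

The log-convexity of $\Gamma$ gives
$$\omega_d^{1-\alpha}\omega_{d-1}^\alpha\le\omega_{d-\alpha},\qquad d\,\omega_d\le\sqrt{2\pi d}\;\omega_{d-1}.\tag{2.1}$$
Let $g_s(x):=(2\pi s^2)^{-d/2}e^{-|x|^2/2s^2}$. For a bounded measurable set $E$, put
$$J_E(s):=\iint g_s(y-z)\,|\chi_E(y)-\chi_E(z)|\,dy\,dz=\|g_s*\chi_E-\chi_E\|_{L^1}.$$
Then
$$\mathcal P_\alpha(E)=\pi\alpha(1-\alpha)\int_0^\infty\frac{J_E(s)}{(\sqrt{2\pi}\,s)^\alpha}\frac{ds}s\quad(\alpha<1),\qquad\mathcal P_1(E)=\sqrt{\frac\pi2}\,\lim_{s\to0}\frac{J_E(s)}s.\tag{2.2}$$
The first identity follows from Fubini's theorem, and the second is Dávila's formula [5]. No constant in (2.2) depends on $d$.

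Since $J_E(s)\le\min\{2|E|,\,s\operatorname{Per}(E)\}$, we deduce from (2.1) and (2.2) that
$$\mathcal P_\alpha(E)\le C|E|^{1-\alpha}\operatorname{Per}(E)^\alpha,\qquad\mathcal P_\alpha(B_r)\le Cd^{\alpha/2}\omega_{d-\alpha}r^{d-\alpha}.\tag{2.3}$$
If $Q$ is a cube in another Euclidean space, then $J_{E\times Q}\le|Q|J_E+|E|J_Q$. Hence, by scaling,
$$\mathcal P_\alpha(E\times Q)\le\big(\mathcal P_\alpha(E)+o(1)\big)|Q|\quad\text{as the side of }Q\text{ tends to }\infty.\tag{2.4}$$

We call a Borel measure $\mu\geq 0$ *$\alpha$-admissible* if
$$(\sqrt{2\pi}\,s)^\alpha\,g_s*\mu\le1\quad\text{for all }s>0.$$
For $\alpha=1$ this is a bound on the entropy of Colding and Minicozzi [3]. Condition (1.2) implies admissibility, because
$$g_s*\mu(x)=(2\pi s^2)^{-d/2}\int_0^\infty\mu(B_r(x))\,\frac r{s^2}\,e^{-r^2/2s^2}dr\le(2\pi s^2)^{-\alpha/2}.$$

**Lemma 2.1.** *Let $U$ be bounded and open with $\mathcal P_\alpha(U)<\infty$. There are smooth bounded open sets $U_j$ such that $|U_j\triangle U|\to0$, $\mathcal P_\alpha(U_j)\to\mathcal P_\alpha(U)$, and each compact subset of $U$ eventually lies in $U_j$. If $\alpha<1$, then also $\mathcal P_\alpha(U\setminus\overline{U_j})\to0$. If $U$ is smooth, one can take $U_j\supset\overline U$.*

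*Proof.* Let $u$ be a mollification of $\chi_U$ at a scale less than $1/j$, with $\|u-\chi_U\|_{L^1}\le j^{-2}$. The coarea formula gives $\int_0^1\mathcal P_\alpha(\{u>\lambda\})\,d\lambda\le\mathcal P_\alpha(U)$. Thus for some regular value $\lambda\in(1/j,1-1/j)$, the set $U_j:=\{u>\lambda\}$ satisfies $\mathcal P_\alpha(U_j)\le\mathcal P_\alpha(U)/(1-2/j)$. Lower semicontinuity gives the convergence of the perimeters.

If $\alpha<1$, the Riesz–Scheffé lemma yields $\chi_{U_j}\to\chi_U$ in $W^{\alpha,1}$. Since $\chi_{U\setminus U_j}=(\chi_U-\chi_{U_j})^+$, the second assertion follows. For smooth $U$, use outer parallel sets and (2.3). $\square$

**Lemma 2.2.** *$\operatorname{Box}(d,\alpha)$ is the least constant such that $\mathcal H^{d-\alpha}_\infty(K)\le\operatorname{Box}(d,\alpha)\,\mathcal P_\alpha(U)$ for all bounded open $U$ and all compact $K\subset U$. One may restrict to smooth $U$.*

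*Proof.* Let $b$ be the least such constant for smooth $U$. Clearly $b\le\operatorname{Box}(d,\alpha)$. By Lemma 2.1, $b$ works for all $U$, and $\mathcal H_\infty^{d-\alpha}(\overline U)\le b\,\mathcal P_\alpha(U)$ when $U$ is smooth. This settles $\alpha=1$. For $\alpha<1$, let $j\to\infty$ in
$$\mathcal H^{d-\alpha}_\infty(U)\le b\,\mathcal P_\alpha(U_j)+C(d)\,\mathcal P_\alpha(U\setminus\overline{U_j}).\qquad\square$$

It follows that, for $\alpha<1$, $\operatorname{Box}(d,\alpha)$ is also the best constant in the functional Boxing inequality
$$\int_0^\infty\mathcal H^{d-\alpha}_\infty(\{|\varphi|>t\})\,dt\le\operatorname{Box}(d,\alpha)\,\frac{\alpha(1-\alpha)}{2\omega_{d+\alpha-2}}\iint\frac{|\varphi(y)-\varphi(z)|}{|y-z|^{\alpha+d}}\,dy\,dz,\qquad\varphi\in C_c^\infty(\mathbb R^d).$$
Indeed, the inequality follows from the coarea formula, and its optimality from mollifying $\chi_U$. So Theorems 1.2 and 1.4 sharpen [20, Theorem 1.3] as well.

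## 3. Covering a Cube by Unequal Balls

For a ball $B\subset\mathbb R^n$ of radius $R$, write $A=A(B):=n/R$. Given a cube $Q$, the *density* of a finite family of balls is $|Q|^{-1}\sum|B|$.

**Proposition 3.1.** *For every $\varepsilon\in(0,\frac1{20}]$ there is $c_\varepsilon>0$ with the following property. Let $n$ be large in terms of $\varepsilon$, let $Q\subset\mathbb R^n$ be a closed cube that is large in terms of $n$, and let $1\le\theta\le\log n$. Let $\mathcal F_1,\dots,\mathcal F_4$ be finite families of balls, with densities $\Theta_1,\dots,\Theta_4$, such that*
$$\log n\le A\le n^\varepsilon\ \text{ on }\mathcal F_1,\qquad n^\varepsilon\le A\le n^{1/5}\ \text{ on }\mathcal F_2,\qquad n^{1/5}\le A\le n^{1/2-3\varepsilon}\ \text{ on }\mathcal F_3.$$
*If*
$$\Theta_1\le\theta,\qquad\Theta_2+n^{3\varepsilon}\Theta_3\le c_\varepsilon,\qquad\Theta_4\le c_\varepsilon e^{-(1+\varepsilon)\theta},$$
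*then these balls do not cover $Q$.*

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $G$ have law $\gamma$. In one dimension we write $\gamma_1$ and $G_1$, with distribution function $\Phi$ and $\bar\Phi:=1-\Phi$. We use three known facts.

* Marginals of log-concave functions are log-concave (Prékopa [21]).
* If $F$ is log-concave and $F\gamma$ is a centered probability measure, then $\int\psi F\,d\gamma\le\int\psi\,d\gamma$ for every convex $\psi$ (Hargé [8]).
* For all $x\in\mathbb R^n$ and $s>0$,
$$|x+sG|\ \text{ has a density bounded by }C/s.\tag{3.1}$$
Indeed, a noncentral chi distribution is a mixture of central ones, whose densities are uniformly bounded by Stirling's formula; compare [15].

For a convex set $\Omega$ with $0$ in its interior, put
$$\Xi(\Omega):=\min_{\xi\in\mathbb R^n}\int_\Omega e^{\xi\cdot x}\,d\gamma(x)\le1.$$
The minimum exists by coercivity. For a minimizer $\xi$, the measure $\chi_\Omega e^{\xi\cdot x}\gamma$ is centered.

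**Lemma 3.2.** *If $\Omega=\bigcap_{i=1}^N\{x\cdot v_i\le a_i\}$, with $|v_i|=1$ and $a_i\ge a_0$, then*
$$-\log\Xi(\Omega)\le(1+o(1))\sum_i\bar\Phi(a_i),$$
*where $o(1)$ depends only on $a_0$ and tends to $0$ as $a_0\to\infty$.*

*Proof.* Since $\Xi(\mathbb R^n)=1$, it suffices to add one half-space at a time. Let $\Omega=\Omega'\cap\{x\cdot v\le a\}$, and let $\xi$ be a minimizer for $\Omega$. The image of $\chi_{\Omega'}e^{\xi\cdot x}\gamma$ under $x\mapsto x\cdot v$ has the form $h\gamma_1$ with $h$ log-concave, and
$$\int_{-\infty}^ah\,d\gamma_1=\Xi(\Omega),\qquad\int_{-\infty}^at\,h(t)\,d\gamma_1(t)=0.$$
Choose $h_0(t)=ke^{\lambda t}$ with the same two integrals. The mean of $e^{\lambda t}\gamma_1$ conditioned on $(-\infty,a)$ is $\lambda-\Phi'(a-\lambda)/\Phi(a-\lambda)$, and it increases with $\lambda$. Hence $0<\lambda\le a^{-2}$ when $a$ is large.

We claim that $h\le h_0$ on $(a,\infty)$. The set $\{h>h_0\}$ is an interval. If it met $(a,\infty)$, then $h-h_0$ would change sign at most once on $(-\infty,a)$. Being orthogonal there to affine functions, it would vanish almost everywhere on $(-\infty,a)$. The log-concavity of $h/h_0$ would then give $h\le h_0$ on $(a,\infty)$, a contradiction.

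Therefore
$$\Xi(\Omega')\le\int_{\mathbb R}h\,d\gamma_1\le\int_{\mathbb R}h_0\,d\gamma_1=\frac{\Xi(\Omega)}{\Phi(a-\lambda)}.$$
Finally, $-\log\Phi(a-\lambda)=(1+o(1))\bar\Phi(a)$, because $a\lambda\to0$. $\square$

The next lemma handles balls that are too small to be replaced by half-spaces.

**Lemma 3.3.** *Let $\eta\in(0,1)$, $A=n/R\ge4$ and $n/R^2\le\beta_0\le\frac1{10}$. There is a function $H_R\ge0$ on $\mathbb R^n$, depending only on $n$, $R$ and $\eta$, such that $\int H_R\le C|B_R|/\eta$ and the following holds. If a random vector $X_0$, independent of $G$, satisfies*
$$\mathbb Ee^{-\beta|X_0-z|^2}\le2\,\mathbb Ee^{-\beta|G-z|^2}\quad\text{for all }z\in\mathbb R^n,\ 0\le\beta\le\beta_0,\tag{3.2}$$
*then $X:=\sqrt{1-\eta^2}\,X_0+\eta G$ satisfies $\mathbb P(X\in B_R(z))\le H_R(z)$ for all $z$.*

*Proof.* Conditioning on $G$ shows that $X$ also satisfies (3.2).

Now condition on $X_0$ and tilt the law of $X-z$ by $e^{-\beta|\cdot|^2}$. The tilted law is an isotropic Gaussian with variance at least $\eta^2/2$ in each coordinate. By (3.1) and the bound $\int_0^Re^{\beta t^2}dt\le e^{\beta R^2}/(\beta R)$, we get for $0<\beta\le\beta_0$
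$$\mathbb P(X\in B_R(z))\le\frac C{\eta\beta R}\,\phi_\beta(z),\tag{3.3}$$
where
$$\phi_\beta(z):=e^{\beta R^2}\,\mathbb Ee^{-\beta|G-z|^2}=(1+2\beta)^{-n/2}\exp\Big(\beta R^2-\frac{\beta|z|^2}{1+2\beta}\Big).$$

Put $\beta_*:=n/(2R^2)$ and $D:=(R^2+n)^{1/2}$. Direct computation gives
$$\partial_\beta\log\phi_\beta\big|_{\beta=\beta_*}=\frac{D^2-|z|^2}{(1+2\beta_*)^2},\qquad\partial_\beta^2\log\phi_\beta\le2n+4|z|^2.$$
Both numbers $\beta_*\pm1/R$ lie in $[A/(4R),\beta_0]$, and $R\ge40$. By Taylor's formula, one of them satisfies
$$\log\frac{\phi_\beta(z)}{\phi_{\beta_*}(z)}\le3-\frac{\big||z|^2-D^2\big|}{2R}\le3-\frac{\big||z|-D\big|}2.$$
By (3.3) we may thus take
$$H_R(z):=\frac{C}{\eta A}\,\phi_{\beta_*}(z)\,e^{-||z|-D|/2}.$$

By Stirling's formula, $\int\phi_{\beta_*}=(2\pi eR^2/n)^{n/2}\le C\sqrt n\,|B_R|$. After normalization, $\phi_{\beta_*}$ is a Gaussian density with variance at least $R^2/n$ in each coordinate. By (3.1), its radial density is at most $CA/\sqrt n$. Hence $\int H_R\le C|B_R|/\eta$. $\square$

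*Proof of Proposition 3.1.* Put
$$\kappa:=n^{-3\varepsilon},\qquad\eta:=\kappa/2,\qquad\Delta:=\sqrt n\log n,\qquad a_0:=\tfrac18\log n.$$
The terms $o(1)$ refer to $n\to\infty$ with $\varepsilon$ fixed. We look for an uncovered point of the form $y+X$, with $X$ random.

*Step 1. Replacing balls by half-spaces.* For $B=B_R(z)\in\mathcal F_1\cup\mathcal F_2$ and $y\neq z$, let $R_1^2:=R^2-n+\Delta$ and
$$v_B:=\frac{z-y}{|z-y|},\qquad a_B(y):=\frac{|z-y|^2-R_1^2}{2|z-y|}.$$
Expanding the square, we see that
$$y+x\in B\ \text{ and }\ |x|^2\ge n-\Delta\quad\Longrightarrow\quad x\cdot v_B>a_B(y).\tag{3.4}$$
If $a_B(y)\le t$ and $t\ge0$, then $|z-y|\le t+(t^2+R_1^2)^{1/2}\le R_1e^{t/R_1}$. Since $A\le n^{1/5}$, we have $(R_1/R)^n\le e^{-A^2/2+o(1)}$, and $A_1:=n/R_1$ satisfies $A_1^2\le A^2+o(1)$. Therefore
$$|\{a_B\le t\}|\le|B|\,e^{-A^2/2+o(1)}e^{A_1t^+}\quad\text{for all }t\in\mathbb R.$$
In particular, $|\{a_B\le a_0\}|\le|B|/n$. Taking $t=G_1/\lambda$ and averaging gives
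$$\int\bar\Phi(\lambda a_B(y))\,dy\le|B|\,e^{-A^2/2+o(1)}\big(1+e^{A_1^2/2\lambda^2}\big).$$
The right-hand side is at most $(1+o(1))|B|$ if $\lambda=1$. The same holds for $\lambda=1-2\kappa$ if $B\in\mathcal F_1$, because then $A^2\kappa\to0$.

*Step 2. Choice of $y$.* Let $N(y)$ be the set of $x$ such that $|x|^2<n-\Delta$, or $y+x\notin Q$, or $y+x$ belongs to a ball of $\mathcal F_4$. We have $\gamma(|x|^2<n-\Delta)\le e^{-\Delta^2/4n}$. So, for large $Q$, the mean of $\gamma(N(y))$ over $y\in Q$ is at most
$$\Theta_4+n^{-3}\le2c_\varepsilon e^{-(1+\varepsilon)\theta}.$$
By Step 1 and Markov's inequality, the bound
$$\sum_{\mathcal F_1}\bar\Phi\big((1-2\kappa)a_B(y)\big)\le(1+\varepsilon/3)\,\theta\tag{3.5}$$
holds on a fraction at least $\varepsilon/4$ of $Q$. Apply Lemma 3.3 with $\beta_0=\kappa^2$ to define $H_R$ for the balls of $\mathcal F_3$. By Markov's inequality again, if $c_\varepsilon$ is small, we can fix a point $y$ satisfying (3.5) such that $a_B:=a_B(y)>a_0$ on $\mathcal F_1\cup\mathcal F_2$, and
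$$\sum_{\mathcal F_2}\bar\Phi(a_B)+\sum_{B_R(z)\in\mathcal F_3}H_R(z-y)\le\frac{Cc_\varepsilon}\varepsilon,\qquad\gamma(N(y))\le e^{-(1+\varepsilon)\theta-1}.\tag{3.6}$$

*Step 3. Choice of $X$.* Let $\Omega:=\bigcap_{\mathcal F_1}\{x\cdot v_B\le(1-\kappa)a_B\}$ and $Z:=\Xi(\Omega)$. Lemma 3.2 and (3.5) give
$$1\ge Z\ge\Xi((1-\kappa)\Omega)\ge e^{-(1+\varepsilon/2)\theta}\ge n^{-2}.\tag{3.7}$$
Let $F:=\chi_\Omega e^{\xi\cdot x}$, where $\xi$ is a minimizer. Let $X_0$ have the centered law $F\gamma/Z$ and be independent of $G$. Set $X:=\sqrt{1-\eta^2}\,X_0+\eta G$.

We check (3.2) with $\beta_0=\kappa^2$. By Prékopa's theorem, the function
$$\Lambda(\lambda,z):=\log\mathbb E\big[\chi_{\lambda\Omega}(G+z)\,e^{\xi\cdot(G+z)}\big]$$
is concave on $(0,\infty)\times\mathbb R^n$. Since $X_0$ is centered, $\nabla_z\Lambda(1,0)=0$. Hence $\Lambda(1,z)\le\Lambda(1,0)=\log Z$ for every $z$. By (3.7), $\Lambda(1-\kappa,0)\ge-2\log n$.

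Let $\lambda:=\sqrt{1+2\beta}\le1+\beta$. Concavity along the segment from $(1-\kappa,0)$ to $(\lambda,z)$ gives
$$\Lambda(\lambda,z)\le\log Z+2\beta\kappa^{-1}\log n.$$
By Jensen's inequality and (3.7), for $\beta\le\kappa^2$ and every $z$,
$$\log\mathbb EF\Big(\frac{G+z}\lambda\Big)\le\frac{\Lambda(\lambda,z)}\lambda\le\log Z+4\beta\kappa^{-1}\log n\le\log(2Z).$$
Completing the square shows that
$$\mathbb E\big[F(G)e^{-\beta|G-z|^2}\big]=\mathbb Ee^{-\beta|G-z|^2}\cdot\mathbb EF\Big(\frac{G+2\beta z/\lambda}\lambda\Big),$$
and (3.2) follows.

*Step 4. The four families.* If $B\in\mathcal F_1$, then $X\cdot v_B>a_B$ forces $\eta G\cdot v_B>\kappa a_B$. This has probability $\bar\Phi(2a_B)\le e^{-3a_0^2/2}\bar\Phi(a_B)$. By (3.5), these probabilities sum to $o(1)$.

If $B\in\mathcal F_2$, apply Hargé's inequality conditionally on $G$, with the convex function $t\mapsto(1+a_B(t-a_B))^+$. This gives
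$$\mathbb P(X\cdot v_B>a_B)\le\mathbb E\big(1+a_B(G_1-a_B)\big)^+\le C\bar\Phi(a_B).$$
If $B_R(z)\in\mathcal F_3$, Lemma 3.3 gives $\mathbb P(y+X\in B_R(z))\le H_R(z-y)$. By (3.6), the events from $\mathcal F_2$ and $\mathcal F_3$ have total probability at most $\varepsilon/6$ when $c_\varepsilon$ is small.

Finally, the relative entropy of $X_0$ with respect to $\gamma$ equals $\mathbb E[\xi\cdot X_0]-\log Z=-\log Z$. That of $X$ is no larger, since the passage from $X_0$ to $X$ is a Markov kernel preserving $\gamma$. The entropy inequality for the event $N(y)$ yields
$$\mathbb P(X\in N(y))\le\frac{-\log Z+\log2}{-\log\gamma(N(y))}\le\frac{(1+\varepsilon/2)\theta+\log2}{(1+\varepsilon)\theta+1}\le1-\frac\varepsilon3.$$
With positive probability none of these events occurs. By (3.4), $y+X$ is then an uncovered point of $Q$. $\square$

We use the proposition with the weights
$$w(s):=\max\{1,\ bs^{-\alpha},\ bs^{m-1}\},\qquad0<b\le1,\quad m\ge2.\tag{3.8}$$

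**Corollary 3.4.** *Let finitely many balls $B_i$ of radii $r_i$ cover a closed cube $Q\subset\mathbb R^n$ that is large in terms of $n$ and the parameters. Put $\Sigma:=|Q|^{-1}\sum_i|B_i|\,w(r_i/\sqrt{n-1})$.*

*(a) Fix $\alpha$, $b$, $\varepsilon\le\alpha/20$ and $m\ge1+3/\varepsilon$. Then $\Sigma\ge(\frac12-5\varepsilon)\,\alpha\log n$ for all large $n$.*

*(b) If $m=61$, $b=\frac13$ and $\alpha\log n\ge C$, then $\Sigma\ge\frac1{400}\,\alpha\log n$.*

*Proof.* In (b) take $\varepsilon=\frac1{20}$. Let $\theta$ be the asserted lower bound, and suppose that $\Sigma<\theta$. Dilate space so that a ball with $r/\sqrt{n-1}=s$ acquires the parameter $A=n^{\varepsilon/2}/s$. By (3.8):

* the total density is at most $\theta$;
* the balls with $A<\log n$ have density at most $1/n$, for large $n$;
* the balls with $A\ge n^p$ have density at most $b^{-1}\theta\,n^{-\alpha(p-\varepsilon/2)}$.

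For (a), sort the balls into $\mathcal F_1,\mathcal F_2,\mathcal F_3$ according to $A$, and put the others in $\mathcal F_4$. Then $\Theta_2\to0$. Also $n^{3\varepsilon}\Theta_3\to0$, because $3\varepsilon<\alpha(\frac15-\frac\varepsilon2)$. Moreover,
$$\Theta_4\le n^{-1}+b^{-1}\theta\,n^{-\alpha(1/2-7\varepsilon/2)}=o\big(e^{-(1+\varepsilon)\theta}\big).$$

For (b), put all balls outside the range of $\mathcal F_1$ in $\mathcal F_4$. Then $\Theta_4\le n^{-1}+3\theta e^{-10\theta}\le c_\varepsilon e^{-2\theta}$ once $\theta$ exceeds an absolute constant.

In both cases Proposition 3.1 is contradicted. $\square$

## 4. Proofs of the Main Results

We begin with the estimate behind the trace inequality.

**Lemma 4.1.** *Let $\mu$ be $\alpha$-admissible, and let $U$ be a bounded open set of finite perimeter. Then $\mu(U)\le C|U|^{1-\alpha}\operatorname{Per}(U)^\alpha$. If $\alpha=1$, then $\mu(U)\le\operatorname{Per}(U)$.*

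*Proof.* By inner regularity and Lemma 2.1, it suffices to bound $\mu(K)$ when $U$ is smooth and $K\subset U$ is compact. Write $p_t:=g_{\sqrt{2t}}$ for the heat kernel, so that $p_t*\mu\le(4\pi t)^{-\alpha/2}$. Fix $t_1>0$, and choose $t_0\in(0,t_1)$ such that $p_{t_0}*\chi_U\ge\frac34$ on $K$.

*Step 1. The flow.* Take a smooth function $\zeta_0$ with $|\nabla\zeta_0|\le1$ and bounded higher derivatives. We require it to be positive in $U$, negative outside $\overline U$, equal to the signed distance near $\partial U$, and linearly decreasing at infinity. Let $q(\tau):=1/(1+e^{-\tau})$, and solve
$$u_t=\Delta u-\varepsilon^{-2}u(1-u)(1-2u)\quad\text{in }\mathbb R^d\times[t_0,t_1],\qquad u(\cdot,t_0)=q(\zeta_0/\varepsilon).$$
The solution is smooth, satisfies $0<u<1$, and decays rapidly in space with its derivatives. We recall Ilmanen's estimate [13]
$$\varepsilon|\nabla u|\le u(1-u).\tag{4.1}$$

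To prove it, write $u=q(\zeta/\varepsilon)$. The functions $u$, $1-u$ and $\partial_ju$ solve heat equations with bounded potentials, so comparison shows that $\nabla\zeta$ is bounded. One computes that $\zeta_t=\Delta\zeta+\varepsilon^{-1}(1-2u)S$, where $S:=|\nabla\zeta|^2-1$. Hence
$$S_t\le\Delta S+2\varepsilon^{-1}(1-2u)\nabla\zeta\cdot\nabla S-4\varepsilon^{-2}u(1-u)|\nabla\zeta|^2S.$$
The maximum principle gives $S\le0$, which is (4.1).

Put
$$e:=3\varepsilon|\nabla u|^2+3\varepsilon^{-1}u^2(1-u)^2,\qquad v:=3u^2-2u^3.$$
Then $|\nabla v|\le e$ and $v(1-v)\le3\varepsilon e$. As $\varepsilon\to0$, we have $v(\cdot,t_0)\to\chi_U$ in $L^1$ and $\mathcal E:=\int e(\cdot,t_0)\to\operatorname{Per}(U)$. The equation implies
$$e_t=\operatorname{div}(6\varepsilon u_t\nabla u)-6\varepsilon u_t^2,\qquad6\varepsilon u_t\nabla u=\operatorname{div}(6\varepsilon\nabla u\otimes\nabla u-eI).\tag{4.2}$$
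So $\int e(\cdot,t)\le\mathcal E$, and the measure
$$d\nu:=6\varepsilon u_t^2\,dy\,dt+e(y,t_1)\,dy\,d\delta_{t_1}(t)$$
on $\mathbb R^d\times[t_0,t_1]$ has mass exactly $\mathcal E$. By the Cauchy–Schwarz inequality, $\iint|v_t|\le\sqrt{2t_1}\,\mathcal E$. Thus
$$\int v(\cdot,t_1)\le|U|+\sqrt{2t_1}\operatorname{Per}(U)+o(1).\tag{4.3}$$

*Step 2. Monotonicity.* Fix $x\in K$. Let $\rho(y,t):=\sqrt{4\pi t}\,p_t(x-y)$ and $\Psi(t):=\int\rho\,e\,dy$. We have $\rho_t-\Delta\rho=\rho/2t$ and $\nabla^2\rho\ge-(\rho/2t)I$. By (4.2) and then (4.1),
$$\begin{aligned}\Psi'(t)+\int6\varepsilon u_t^2\rho&=\int\Big((\rho_t-\Delta\rho)\,e+6\varepsilon\,\nabla^2\rho\,\nabla u\cdot\nabla u\Big)\\&\ge\int\frac\rho{2t}\big(e-6\varepsilon|\nabla u|^2\big)\ge0.\end{aligned}$$
Integration from $t$ to $t_1$ gives
$$\Psi(t)\le\int\rho\,d\nu\quad\text{for every }t\in[t_0,t_1].\tag{4.4}$$

*Step 3. The weighted covering.* Let $f(t):=(p_t*v(\cdot,t))(x)$. For small $\varepsilon$ we have $f(t_0)>\frac12$, uniformly in $x\in K$. If $f(t_1)<\frac12$, then $f(t)=\frac12$ for some $t$. At that time we apply the Maurey–Pisier inequality [19],
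$$\mathbb E|h(G)-\mathbb Eh(G)|\le\sqrt{\pi/2}\;\mathbb E|\nabla h(G)|,$$
to $h:=v(x+\sqrt{2t}\,\cdot\,,t)$. Since $|2v-1|\ge1-4v(1-v)\ge1-12\varepsilon e$, we obtain
$$\Psi(t)\ge\int\rho\,|\nabla v|\ge\int p_t(x-y)\,|2v-1|\,dy\ge1-12\varepsilon(4\pi t_0)^{-d/2}\mathcal E.$$
In view of (4.4), every $x\in K$ satisfies
$$\int\sqrt{4\pi t}\;p_t(x-y)\,d\nu(y,t)\ge1-o(1)\qquad\text{or}\qquad(p_{t_1}*v(\cdot,t_1))(x)\ge\tfrac12,$$
with $o(1)$ independent of $x$. Integrate with respect to $\mu$, use (4.3), and let $\varepsilon\to0$:
$$\mu(K)\le(4\pi t_1)^{\frac{1-\alpha}2}\operatorname{Per}(U)+2(4\pi t_1)^{-\frac\alpha2}\big(|U|+\sqrt{2t_1}\operatorname{Per}(U)\big).$$
The choice $\sqrt{t_1}=|U|/\operatorname{Per}(U)$ proves the first assertion.

If $t_1$ is large and $\varepsilon$ is small, then (4.3) and $d\ge2$ exclude the second alternative. The last term can then be dropped, which proves the assertion for $\alpha=1$. $\square$

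To reach the fractional perimeter we decompose $U$ in the manner of the fundamental lemma of real interpolation.

**Lemma 4.2.** *Let $\alpha<1$, and let $U$ be bounded and open with $\mathcal P_\alpha(U)<\infty$. There are bounded open sets $V_k$, $k\in\mathbb Z$, which cover $U$ and satisfy*
$$\sum_k|V_k|^{1-\alpha}\operatorname{Per}(V_k)^\alpha\le C\,\mathcal P_\alpha(U).$$

*Proof.* The function $J:=J_U$ is nondecreasing by Plancherel's theorem. By the triangle inequality, $J(Ns)\le NJ(s)$ for positive integers $N$. Hence $J(\lambda s)\le2\lambda J(s)$ for $\lambda\ge1$. Put
$$M(s):=\sup_{\lambda\ge1}\frac{J(\lambda s)}\lambda+\delta\min\{s^{\alpha/2},s^{(1+\alpha)/2}\}.$$
Then $M\ge J$ is continuous and increases strictly from $0$ to $\infty$, while $M(s)/s$ decreases strictly from $\infty$ to $0$. For small $\delta>0$, (2.2) gives
$$\alpha(1-\alpha)\int_0^\infty M(s)\,s^{-1-\alpha}ds\le C\,\mathcal P_\alpha(U).\tag{4.5}$$

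Define an increasing sequence $(s_k)_{k\in\mathbb Z}$ by
$$M(s_k)=2^k\quad\text{if }\alpha\le\tfrac12,\qquad M(s_k)/s_k=2^{-k}\quad\text{if }\alpha>\tfrac12.$$
Let $u_k:=g_{s_k}*\chi_U$. Then $|\nabla u_k|\le1/s_k$ and $|\{|u_k-\chi_U|>\frac14\}|\le4M(s_k)$. By the coarea formula, there are $\lambda_k\in(\frac14,\frac12)$ and $\lambda_k'\in(\frac12,\frac34)$ such that $\{u_k>\lambda_k\}$ and $\{u_k\ge\lambda'_k\}$ have perimeter at most $16M(s_k)/s_k$. Put
$$V_k:=\{u_k>\lambda_k\}\cap\{u_{k+1}<\lambda'_{k+1}\}.$$
These sets cover $U$: for $x\in U$, the value $u_k(x)$ tends to $1$ as $k\to-\infty$ and to $0$ as $k\to\infty$. Moreover,
$$|V_k|\le8M(s_{k+1}),\qquad\operatorname{Per}(V_k)\le32M(s_k)/s_k.$$

If $\alpha\le\frac12$, the sum to be estimated is at most $C$ times
$$\sum_k2^ks_k^{-\alpha}=\alpha\int_0^\infty\sum_{s_k\le s}2^k\,\frac{ds}{s^{1+\alpha}}\le2\alpha\int_0^\infty M(s)\,\frac{ds}{s^{1+\alpha}}.$$
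If $\alpha>\frac12$, it is at most $C$ times
$$\sum_k2^{-k}s_k^{1-\alpha}=(1-\alpha)\int_0^\infty\sum_{s_k\ge s}2^{-k}\,\frac{ds}{s^\alpha}\le2(1-\alpha)\int_0^\infty M(s)\,\frac{ds}{s^{1+\alpha}}.$$
In both cases (4.5) completes the proof. $\square$

The next lemma lifts examples to higher dimensions. For $B\subset\mathbb R^m\times\mathbb R^n$ and $y\in\mathbb R^m$, let $B^y\subset\mathbb R^n$ be the slice of $B$ over $y$.

**Lemma 4.3.** *Let $\mu_0$ be a measure on $\mathbb R^m$, and let $w>0$ be such that $s\,w(s)$ is nondecreasing and*
$$w(s)\,(\sqrt{2\pi}\,s)^\alpha\,g_s*\mu_0\le1\quad\text{for all }s>0.\tag{4.6}$$
*Let $d=m+n$, let $B\subset\mathbb R^d$ be a ball of radius $r$, and let $r_y$ be the radius of $B^y$. Then*
$$\int|B^y|\,w\Big(\frac{r_y}{\sqrt{n-1}}\Big)\,d\mu_0(y)\le(1+o(1))\,\omega_{d-\alpha}r^{d-\alpha}$$
*as $n\to\infty$, where $o(1)$ depends only on $m$ and $n$. Empty slices contribute zero.*

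*Proof.* Let $s:=r/\sqrt{n-1}$, and let $y_0$ be the projection of the center of $B$. The integrand is at most
$$\omega_nr^nw(s)(r_y/r)^{n-1}\le\omega_nr^nw(s)\,e^{-|y-y_0|^2/2s^2}.$$
By (4.6), the integral is at most $\omega_n\big(\frac{2\pi}{n-1}\big)^{(m-\alpha)/2}r^{d-\alpha}$. Stirling's formula concludes the proof. $\square$

*Proof of Theorem 1.3.* Lemmas 4.1 and 4.2 give $\operatorname{Tr}(\alpha)\le C$ and $\operatorname{Tr}(1)\le1$.

Next, let $\mu$ be the Lebesgue measure on $U=(0,1)\times(0,L)^{d-1}$. Since $\mu(B_r(x))\le\min\{\omega_dr^d,\omega_{d-1}r^{d-1}\}$, it satisfies (1.2) by (2.1). For large $L$, (2.3) gives $\mathcal P_\alpha(U)\le C|U|$. As $\mu\le\mathcal H^{d-\alpha}_\infty$, we obtain
$$\operatorname{Tr}(\alpha)\ge c,\qquad\operatorname{Box}(d,\alpha)\ge c.\tag{4.7}$$

It remains to show that $\operatorname{Tr}(1)\ge1$. Let $\mu_0$ be $1$-admissible on $\mathbb R^m$. By Lemma 4.3 with $w=1$, the product of $\mu_0$ and the Lebesgue measure on $\mathbb R^n$ satisfies (1.2) up to a factor $1+o(1)$. Using (2.4) and letting $n\to\infty$, we find that
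$$\mu_0(E)\le\operatorname{Tr}(1)\operatorname{Per}(E)\quad\text{for all bounded open }E\subset\mathbb R^m.\tag{4.8}$$

Let $h:=k^{-5/6}$ and $E:=B_1\times(0,h)\subset\mathbb R^k\times\mathbb R$. Let $\mu_0$ be the area measure on the lateral boundary $\partial B_1\times(0,h)$. Then
$$\sqrt{2\pi}\,s\,g_s*\mu_0\le\sigma(s)\min\{1,h/s\},\qquad\sigma(s):=\sup_{x\in\mathbb R^k}\sqrt{2\pi}\,s\int_{\partial B_1}g_s(x-y)\,d\mathcal H^{k-1}(y).$$
The last integral is the density of $|x+sG|$ at $1$, so $\sigma\le C$ by (3.1). For $s\ge k^{-2/3}$, the bound is therefore at most $Ck^{-1/6}$.

For $s\le k^{-2/3}$, fix $\delta\in(0,1)$ and assume that $x$ lies on the nonnegative $k$th axis. The cap $\{(y',\sqrt{1-|y'|^2}):|y'|\le\delta\}$ contributes at most $(1-\delta^2)^{-1/2}$ to $\sigma(s)$. The rest of the sphere is at distance at least $\delta$ from $x$. It contributes at most
$$k\omega_k(2\pi s^2)^{-(k-1)/2}e^{-\delta^2/2s^2},$$
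which tends to $0$ as $k\to\infty$, uniformly for $s\le k^{-2/3}$.

Hence $(1-o(1))\mu_0$ is $1$-admissible as $k\to\infty$. Applying (4.8) to small convex neighborhoods of $\overline E$, we get
$$(1-o(1))\,k|E|\le\operatorname{Tr}(1)\,(k+2/h)\,|E|.$$
Since $2/h=o(k)$, this gives $\operatorname{Tr}(1)\ge1$. $\square$

We now convert the trace inequality into coverings. The first step is the Hahn–Banach proof of Frostman's lemma, as in Howroyd [10].

**Lemma 4.4.** *Let $U$ be a smooth bounded open set and $\delta>0$. There are finitely many balls $B_i$, of radii $r_i$, and numbers $c_i>0$ such that*
$$\sum_ic_i\chi_{B_i}\ge1\ \text{ on }\overline U,\qquad\sum_ic_i\,\omega_{d-\alpha}r_i^{d-\alpha}\le\operatorname{Tr}(\alpha)\,\mathcal P_\alpha(U)+\delta.$$

*Proof.* For $f\in C(\overline U)$, let $p(f)$ be the infimum of $\sum c_i\omega_{d-\alpha}r_i^{d-\alpha}$ over finite families with $c_i>0$ and $f\le\sum c_i\chi_{B_i}$ on $\overline U$. This functional is sublinear and vanishes when $f\le0$. The Hahn–Banach and Riesz theorems give a measure $\mu\ge0$ on $\overline U$ with $\mu(\overline U)=p(1)$ and $\int f\,d\mu\le p(f)$ for all $f$. This measure satisfies (1.2). By the last assertion of Lemma 2.1, $p(1)=\mu(\overline U)\le\operatorname{Tr}(\alpha)\mathcal P_\alpha(U)$. $\square$

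*Proof of the upper bounds in Theorems 1.2 and 1.4.* Write $\operatorname{Box}:=\operatorname{Box}(d,\alpha)$, which is finite by Theorem 1.1. Let $U$ be smooth, let $K\subset U$ be compact, and take $B_i$, $c_i$ from Lemma 4.4.

Given $\theta>0$, select each ball $B_i$ independently with probability $1-e^{-\theta c_i}\le\theta c_i$. Let $V$ be the open set obtained by removing the closures of the selected balls from $U$. For $y\in U$,
$$\mathbb P(y\in V)\le e^{-\theta},\qquad\mathbb P(y\in V,\ B_i\text{ is selected})\le\theta c_ie^{-\theta}\chi_{\mathbb R^d\setminus B_i}(y).$$
Almost every point outside $V$ lies outside $U$ or in a selected ball. Consequently,
$$\mathbb EJ_V\le e^{-\theta}\Big(J_U+\theta\sum_ic_iJ_{B_i}\Big).$$
By (2.2), (2.3) and Theorem 1.3,
$$\mathbb E\,\mathcal P_\alpha(V)\le e^{-\theta}\big(1+C\theta d^{\alpha/2}\big)\big(\mathcal P_\alpha(U)+\delta\big).$$

Enlarge the selected balls by the factor $1+\delta$. The part of $K$ that they leave uncovered is a compact subset of $V$. By Lemma 2.2, its content is at most $\operatorname{Box}\cdot\mathcal P_\alpha(V)$. Take expectations, let $\delta\to0$, and apply Lemma 2.2 again:
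$$\operatorname{Box}\le\theta\operatorname{Tr}(\alpha)+e^{-\theta}\big(1+C\theta d^{\alpha/2}\big)\operatorname{Box}.$$

Put $L:=2+\alpha\log d$ and $\theta:=\frac\alpha2\log d+2\log L+C_1$. If the absolute constant $C_1$ is large, the coefficient of $\operatorname{Box}$ on the right is at most $1/L$. Thus
$$\operatorname{Box}\le\operatorname{Tr}(\alpha)\,\theta\,(1+2/L)\le\operatorname{Tr}(\alpha)(\theta+C).$$
This is (1.3). Together with Theorem 1.3, it gives the upper bound in Theorem 1.2. $\square$

*Proof of the lower bounds in Theorems 1.2 and 1.4.* Let $E\subset\mathbb R^m$ be bounded and open. Let $\mu_0$ be a measure with compact support in $E$ that satisfies (4.6) for a weight (3.8). Put $n:=d-m$, and suppose that Corollary 3.4 gives $\Sigma\ge\theta$ in dimension $n$.

Take a large closed cube $Q\subset\mathbb R^n$ and a finite covering of $K:=\operatorname{supp}\mu_0\times Q$ by balls of radii $r_i$. For each $y\in\operatorname{supp}\mu_0$, the slices of these balls cover $Q$. Lemma 4.3 therefore gives
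$$\theta\,|Q|\,\mu_0(E)\le(1+o(1))\sum_i\omega_{d-\alpha}r_i^{d-\alpha}.$$
Apply Lemma 2.2 with $U:=E\times Q'$, where $Q'\supset Q$ is a slightly larger open cube. Letting $Q$ grow and using (2.4), we obtain
$$\operatorname{Box}(d,\alpha)\ge(1-o(1))\,\theta\,\frac{\mu_0(E)}{\mathcal P_\alpha(E)},\tag{4.9}$$
where $o(1)$ depends only on $m$ and $n$.

For Theorem 1.2, take $m=61$, $E=(-1,2)^m$, and let $\mu_0$ be the Lebesgue measure on $[0,1]^m$. Since $g_s*\mu_0\le\min\{1,(\sqrt{2\pi}\,s)^{-m}\}$, condition (4.6) holds with $b=\frac13$. Also $\mathcal P_\alpha(E)\le C$ by (2.3). Corollary 3.4(b) and (4.9) give $\operatorname{Box}(d,\alpha)\ge c\,\alpha\log d$ whenever $\alpha\log d\ge C$. In the remaining range, (4.7) suffices.

For Theorem 1.4, fix $\alpha$ and $0<\varepsilon\le\alpha/20$. By the definition of $\operatorname{Tr}(\alpha)$, in some dimension $m$ there are an $\alpha$-admissible measure $\mu_0$ and a bounded open set $E$ with
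$$\mu_0(E)>(1-\varepsilon)\operatorname{Tr}(\alpha)\,\mathcal P_\alpha(E).$$
Admissibility and this strict inequality persist when we take the product with a large cube carrying Lebesgue measure, by (2.4). So we may assume that $m\ge1+3/\varepsilon$. They also persist when we restrict $\mu_0$ to a large compact subset of $E$ and mollify at a small scale. So we may assume that $\mu_0$ has a bounded density with compact support in $E$.

Then, for some $C_0\ge1$ depending on $\mu_0$,
$$(\sqrt{2\pi}\,s)^\alpha g_s*\mu_0\le\min\{1,\ C_0s^\alpha,\ C_0s^{\alpha-m}\},$$
so (4.6) holds with $b=1/C_0$. Corollary 3.4(a) and (4.9) yield
$$\liminf_{d\to\infty}\frac{\operatorname{Box}(d,\alpha)}{\log d}\ge(1-\varepsilon)\Big(\frac12-5\varepsilon\Big)\alpha\operatorname{Tr}(\alpha).$$
Letting $\varepsilon\to0$ completes the proof. $\square$

**Remark 4.5.** For large $d$, no single covering of the set $U=(-1,2)^{61}\times Q'$ attains the order in Theorem 1.2 for both $\alpha=1/\log d$ and $\alpha=\frac12$. Suppose one did. By Lemma 4.3 and Markov's inequality, some slice would give a covering of $Q$ with density at most $C$, and with $\Sigma\le C\log d$ for the weight corresponding to $\alpha=\frac12$. As in the proof of Corollary 3.4(b), we would have $\Theta_1\le C$ and $\Theta_4\to0$, contradicting Proposition 3.1.
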